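\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\left\langle#1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Point Vortex Fluctuations by Random Signs]{Gibbs Fluctuations of Point Vortex Dynamics\\ by Random Signs and Smearing}
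\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grotto, Luongo and Romito proved that the fluctuation field of a neutral system of point vortices in a bounded domain, in Gibbs equilibrium at any inverse temperature $\beta\geq0$, converges along a subsequence to a weak solution of the 2-dimensional Euler equations with Energy-Enstrophy marginals. We give a short proof of this theorem. The dynamics is studied for independent vortices only. Temperature enters through a single uniform bound on the partition function, which we prove by randomizing the signs of the vortices and spreading each vortex over a circle.
\end{abstract}

\maketitle

\section{Introduction}

The 2D Euler equations in vorticity form,
\begin{equation}\label{eq:euler}\tag{2dE}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\omega,
\end{equation}
are well posed for bounded $\omega$ \cite{Jud}. They conserve energy and enstrophy, so they formally preserve the \emph{Energy-Enstrophy measures}
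\begin{equation*}
 d\mu_\beta(\omega)\propto\exp\Big(-\frac\beta2\int|u|^2dx-\frac12\int\omega^2dx\Big)d\omega,
\end{equation*}
whose samples are as rough as white noise. Albeverio and Cruzeiro \cite{AC} constructed solutions with Gaussian marginals by Galerkin approximation. For $\beta=0$, on the torus, Flandoli \cite{Fla} obtained such solutions as limits of independent point vortices. Grotto, Luongo and Romito \cite{GLR} extended this to every $\beta\geq0$ and to bounded domains, starting from vortices in Gibbs equilibrium. The aim of this paper is a simple and self-contained proof of their theorem.

\bigskip

Let $G(x,y)=-\frac1{2\pi}\log|x-y|+g(x,y)$ be the Dirichlet Green function of a bounded domain $D\subset\R^2$, and set $K=\nabla_x^\perp G$ and $\gamma(x)=g(x,x)$. The Point Vortex (PV) system with positions $x_i\in D$ and signs $\xi_i=\pm1$ is
\begin{equation}\label{eq:pv}\tag{PV}
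 \dot x_i=\frac1{\sqrt N}\sum_{j\neq i}\xi_jK(x_i,x_j)+\frac1{\sqrt N}\,\xi_i\,(\nabla_x^\perp g)(x_i,x_i),\qquad i=1,\dots,N.
\end{equation}
We always assume \emph{neutrality}, $\sum_i\xi_i=0$. The system can be written as $\xi_i\dot x_i=N^{-1/2}\nabla^\perp_{x_i}H$, with
\begin{equation*}
 H=H(\bm\xi,\x)=\sum_{i<j}\xi_i\xi_jG(x_i,x_j)+\frac12\sum_i\gamma(x_i).
\end{equation*}
The Canonical Gibbs ensemble and the fluctuation field are
\begin{equation*}
 d\nu^N_\beta=\frac1{Z^N_\beta}e^{-\beta H/N}d\x,\qquad
 \omega^N_t=\frac1{\sqrt N}\sum_{i=1}^N\xi_i\delta_{x_i(t)}.
\end{equation*}

The proof in \cite{GLR} has two demanding parts. One is the theorem of Grotto and Romito \cite{GR} on the convergence of $Z^N_\beta$ and of $\omega^N_t$ at a fixed time, which uses a Yukawa splitting of $G$, the Sine-Gordon transformation and an expansion to an order depending on $\beta$. The other is a second moment bound for two-particle observables under $\nu^N_\beta$, for which that expansion is developed further and seven cases are examined. Uniform bounds on partition functions have since been obtained for gases of one species: by Delgadino and Gvalani \cite{DG} following Nelson's method, by Delgadino, Gvalani and Rosenzweig \cite{DGR} through exponential inequalities for $U$-statistics, and by Wang and Zhao \cite{WZ} through a Mayer--Penrose expansion. Cluster expansions for small $|\beta|$ are given in \cite{DJ,Gro}.

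We use none of these results. Our argument, whose statements are collected in Section~\ref{sec:background}, consists of two steps.
\begin{enumerate}
 \item Theorem~\ref{thm:Z} bounds $Z^N_\beta$ uniformly in $N$. By neutrality we may give random signs to the vortices and freeze their positions. We spread each vortex over a circle, whose radius is smaller where the configuration is crowded. The smeared energy is nonnegative, and the error is a quadratic form in the signs whose coefficients are small for \emph{every} configuration. There is therefore no expansion, no sum over scales and no exceptional set.
 \item Theorem~\ref{thm:limit} is the limit theorem of \cite{GLR}. We pass to the limit only at $\beta=0$. The Gibbs weight is a constant of motion, uniformly integrable by the first step, so the limit at any other temperature is obtained by reweighting the law of the trajectories.
\end{enumerate}

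Several of the ideas involved are classical. Smearing charges to bound the energy from below is due to Onsager \cite{Ons}. In two dimensions it has been used with radii given by nearest-neighbour distances \cite{GP,LSZ,JSW}. Splitting an interaction into a part bounded from below and a remainder small in $L^2$ goes back to Nelson \cite{Nel}, and also underlies \cite{DG,DGR,WZ}. Lemma~\ref{lem:chaos} is a known inequality, which we prove by decoupling as in \cite{RV}. At $\beta=0$ we follow the scheme of \cite{Fla}, treating quadratic functionals by finite rank approximation as in \cite{DM}. Bounded reweightings of white noise solutions appear in \cite{Fla,FL}, and reweighting by the Gibbs factor at a fixed time in \cite{GR,Gro}. To our knowledge, the new point is the choice of radii \eqref{eq:radii} in combination with random signs.

\section{Background Material and Main Results}\label{sec:background}

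Throughout, $T>0$ is fixed and $D$ is a bounded, simply connected domain with smooth boundary and unit area. This covers the convex domains of \cite{GLR}. References to \cite{GLR} follow the text and numbering of its arXiv version.

\subsection{Notation}
The integer $N$ is even, and vortices are labelled so that $\xi_i=(-1)^{i-1}$. We call $2k-1$ and $2k$ \emph{partners} and write $i'$ for the partner of $i$; thus $\xi_{i'}=-\xi_i$. We set $\D=C_c^\infty(D)$ and $d(x)=\operatorname{dist}(x,\partial D)$, and denote by $L^p_\sym$ the symmetric functions in $L^p(D^2)$. Constants $C$ never depend on $N$. For $\x\in D^N$, let
\begin{equation*}
 B^N(f)=\frac1N\sum_{i\neq j}\xi_i\xi_jf(x_i,x_j),\qquad L^N(b)=\frac1N\sum_ib(x_i).
\end{equation*}
A subscript $t$ means evaluation at $\x(t)$. By independence,
\begin{equation}\label{eq:lln}
 \Big\|L^N(b)-\int_Db\,dx\Big\|_{L^2(D^N)}\leq N^{-1/2}\norm b_{L^2(D)}.
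\end{equation}

\subsection{Function Spaces}
For $\alpha>0$, $H^{-\alpha}$ is the dual of $H^\alpha_0(D)$. The spaces $H^{-1-}=\bigcap_{\alpha>1}H^{-\alpha}$ and $\XX=C([0,T];H^{-1-})$ are Polish, and convergence in $\XX$ means convergence in $C([0,T];H^{-\alpha})$ for every $\alpha>1$. We use the following standard facts \cite[Chapter 1]{LM}, \cite{Mau}.
\begin{itemize}
 \item For $\alpha>1$ the map $x\mapsto\delta_x\in H^{-\alpha}$ is bounded and continuous. Moreover $H^4_0\hookrightarrow C^2(\bar D)$.
 \item The embedding $H^{-\alpha}\hookrightarrow H^{-\alpha'}$ is compact for $\alpha<\alpha'$. The embedding $H^{m+\alpha}_0\hookrightarrow H^m_0$ is Hilbert--Schmidt for integer $m\geq0$ and $\alpha>1$.
 \item If $1<\alpha<\alpha'<3/2$ and $\alpha'=(1-\theta)\alpha+6\theta$, then
 \begin{equation}\label{eq:interp}
  \norm v_{H^{-\alpha'}}\leq C\norm v_{H^{-\alpha}}^{1-\theta}\norm v_{H^{-6}}^\theta .
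 \end{equation}
\end{itemize}

\subsection{The Green Function}
The function $g$ is symmetric, smooth on $D^2$ and harmonic in each variable. Its value $g(x,y)$ is the average of $\frac1{2\pi}\log|x-z|$ over $z\in\partial D$, with respect to harmonic measure seen from $y$. Hence
\begin{equation}\label{eq:g}
 |g(x,y)|\leq C+|\log d(x)|,\qquad|\nabla_xg(x,y)|\leq\frac1{2\pi d(x)}.
\end{equation}
In particular $G\in L^2_\sym$ and $\gamma\in L^2(D)$. The kernel $G$ is positive definite: if $\tau$ is a signed measure of finite energy, for instance a linear combination of uniform measures on circles in $D$, then
\begin{equation}\label{eq:positive}
 \iint G\,d\tau\,d\tau=\int_D|\nabla G\tau|^2dx\geq0.
\end{equation}

\subsection{Point Vortex Flows and Partition Functions}
As in \cite{GLR}, the dynamics is defined by the following result of Donati \cite{Don}, which extends \cite{DP}. It is the only fact on point vortices that we quote.

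\begin{proposition}\label{prop:flow}
For Lebesgue-almost every initial condition in $D^N$, \eqref{eq:pv} has a unique global smooth solution, along which vortices meet neither each other nor $\partial D$. Being Hamiltonian, the flow preserves $H$ and Lebesgue measure.
\end{proposition}

Our key estimate is proved in Section~\ref{sec:bounds}. It shows in particular that $\nu^N_\beta$ is well defined for $N\geq\beta/\pi$.

\begin{theorem}\label{thm:Z}
There is a constant $A$, depending only on $D$, such that for all $\beta\geq0$ and all even $N\geq\beta/\pi$,
\begin{equation*}
 Z^N_\beta=\int_{D^N}e^{-\beta H/N}d\x\leq2\big(A(2+6\beta)\big)^{\beta/\pi}.
\end{equation*}
\end{theorem}

\subsection{Gaussian Measures and Stochastic Integrals}
We identify kernels with their integral operators, and write $M\phi=\phi-\int_D\phi\,dx$. The Energy-Enstrophy measure $\mu_\beta$ is the Gaussian measure associated with the quadratic form $\brak{\omega,\omega}+\beta\brak{\omega,G\omega}$ on fields of zero average. That is, it is the centred Gaussian law on $H^{-1-}$ with covariance
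\begin{equation*}
 Q_\beta=(I+\beta MGM)^{-1}M .
\end{equation*}
Thus $\mu_0$ is white noise with zero average. The single and double stochastic integrals of $\mu_\beta$ \cite[Section 7.2]{Jan} are the bounded linear maps $I^1:L^2(D)\to L^2(\mu_\beta)$ and $I^2:L^2_\sym\to L^2(\mu_\beta)$ determined by
\begin{equation*}
 I^1_\omega(\phi)=\brak{\omega,\phi},\qquad I^2_\omega(\phi\otimes\phi)=\brak{\omega,\phi}^2-\brak{\phi,Q_\beta\phi},\qquad\phi\in\D.
\end{equation*}
They have mean zero. The operator $Q_\beta-I$ is Hilbert--Schmidt, so it has a kernel $q_\beta\in L^2_\sym$. The continuum analogue of $B^N$ is
\begin{equation}\label{eq:B}
 B_\omega(f)=I^2_\omega(f)+\brak{q_\beta,f},\qquad\text{so that}\qquad
 B_\omega(\phi\otimes\phi)=\brak{\omega,\phi}^2-\int_D\phi^2dx .
\end{equation}
Under $\mu_0$ we define the renormalized energy $\E(\omega)=\frac12B_\omega(G)+\frac12\int_D\gamma\,dx$. The next lemma is standard, \emph{cf.} \cite[Lemma 2.3]{GR}.

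\begin{lemma}\label{lem:gauss}
For $\beta\geq0$, $Z_\beta=\int e^{-\beta\E}d\mu_0$ is finite and $d\mu_\beta=Z_\beta^{-1}e^{-\beta\E}d\mu_0$. Moreover, for $f\in L^2_\sym$ the almost everywhere defined function $\omega\mapsto B_\omega(f)$ does not depend on $\beta$.
\end{lemma}

\begin{proof}
Let $(u_k)$ be an orthonormal basis of $ML^2(D)$ made of eigenfunctions of $MGM$. The eigenvalues satisfy $\kappa_k\geq0$ and $\sum\kappa_k^2<\infty$. Under $\mu_0$ the variables $\zeta_k=I^1_\omega(u_k)$ are independent standard Gaussians, and $I^1_\omega(1)=0$. So, almost surely,
\begin{equation*}
 \brak{\omega,\phi}=\sum_k\zeta_k\brak{u_k,\phi},\qquad\E=\mathrm{const}+\frac12\sum_k\kappa_k(\zeta_k^2-1).
\end{equation*}
The independent factors $e^{-\beta\kappa_k(\zeta_k^2-1)/2}$ have means $e^{\beta\kappa_k/2}(1+\beta\kappa_k)^{-1/2}\leq e^{\beta^2\kappa_k^2/4}$, so $Z_\beta<\infty$ by Fatou's lemma. Under the reweighted measure the $\zeta_k$ are independent centred Gaussians of variance $(1+\beta\kappa_k)^{-1}$, so this measure is $\mu_\beta$.

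The second formula in \eqref{eq:B} does not involve $\beta$, and the functions $\phi\otimes\phi$ span a dense subspace of $L^2_\sym$. Equivalent measures have the same limits in probability, which gives the last claim.
\end{proof}

We fix a Borel version of each function $\omega\mapsto B_\omega(f)$.

\begin{remark}\label{rmk:conventions}
Two conventions deserve comment. First, \cite[Section 2.5]{GLR} describes $\mu_\beta$ both by a density with respect to white noise and by a covariance printed as $M^*(I-\beta\Delta)^{-1}M$. For $\beta>0$ the latter operator is compact, which is incompatible with having such a density. We follow the description by density, with the energy normalized as in \cite[Lemma 2.3]{GR}. The proof below identifies this measure as the limit law of the vortices, so the choice is forced.

Second, \cite{GLR} identifies $I^2_\omega(f)$ with $\brak{\omega\otimes\omega,f}$ when $f\in C_c^\infty(D^2)$ vanishes on the diagonal. That pairing is our $B_\omega(f)$, which in general differs from $I^2_\omega(f)$ by a constant. We will show that the constant is zero for the kernels appearing in the Euler equations, so the theorem holds under either reading.
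\end{remark}

\subsection{The Weak Vorticity Formulation}
The kernel $K^\free=K-\nabla_x^\perp g$ is antisymmetric and has modulus $(2\pi|x-y|)^{-1}$. Following Delort and Schochet \cite{Del,Sch}, for $\phi\in\D$ we put $f_\phi=H_\phi+h_\phi$, where
\begin{align*}
 H_\phi(x,y)&=\tfrac12K^\free(x,y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big),\qquad x\neq y,\\
 h_\phi(x,y)&=\tfrac12\big(\nabla_x^\perp g(x,y)\cdot\nabla\phi(x)+\nabla_y^\perp g(x,y)\cdot\nabla\phi(y)\big).
\end{align*}
Extended by zero, $\nabla\phi$ is Lipschitz on $\R^2$, and $|\nabla\phi(x)|\leq C\norm\phi_{C^2}d(x)$. By \eqref{eq:g} and an integration by parts,
\begin{equation}\label{eq:kernels}
 |H_\phi|+|h_\phi|\leq C\norm\phi_{C^2},\qquad\int_Db_\phi\,dx=0,
\end{equation}
where $b_\phi(x)=h_\phi(x,x)=\frac12\nabla^\perp\gamma(x)\cdot\nabla\phi(x)$. Differentiating $\brak{\omega^N_t,\phi}$ along \eqref{eq:pv} and symmetrizing in $i,j$ gives
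\begin{equation}\label{eq:weakN}
 \brak{\omega^N_t-\omega^N_s,\phi}=\int_s^t\big(B^N_r(f_\phi)+L^N_r(b_\phi)\big)dr .
\end{equation}

\subsection{Main Result}
We use the notion of solution of \cite[Definition 2.11]{GLR}.

\begin{definition}\label{def:sol}
A measurable process $(\omega_t)_{t\in[0,T]}$ with trajectories in $\XX$ is an Energy-Enstrophy solution of \eqref{eq:euler} if each $\omega_t$ has law $\mu_\beta$ and, for every $\phi\in\D$, almost surely,
\begin{equation}\label{eq:weak}
 I^1_{\omega_t}(\phi)-I^1_{\omega_0}(\phi)=\int_0^tI^2_{\omega_s}(H_\phi+h_\phi)\,ds\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

\begin{theorem}\label{thm:limit}
There are even integers $N_k\uparrow\infty$ such that, for every $\beta\geq0$, some probability space $(\Omega,\mathcal F,\PP)$ carries:
\begin{enumerate}
 \item an Energy-Enstrophy solution $\omega$ with marginals $\mu_\beta$;
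 \item random initial configurations for \eqref{eq:pv} with laws $\nu^{N_k}_\beta$, for all $N_k\geq\beta/\pi$, whose fluctuation fields $\omega^{N_k}$ converge $\PP$-almost surely to $\omega$ in $C([0,T];H^{-1-})$.
\end{enumerate}
The laws $P_\beta$ of these solutions are related by $dP_\beta=Z_\beta^{-1}e^{-\beta\E(\omega_0)}dP_0$.
\end{theorem}

This is \cite[Theorem 2.13]{GLR}. The last assertion, and the fact that one subsequence serves all temperatures, are by-products of the proof.

\section{Equilibrium Bounds}\label{sec:bounds}

This Section contains the proof of Theorem~\ref{thm:Z} and the moment bounds needed at $\beta=0$. Both follow from one inequality for random signs.

\subsection{Random Signs}
Let $\epsilon_1,\dots,\epsilon_{N/2}$ be independent uniform signs, with expectation $\tE$, and set $\sigma_i=\epsilon_{\lceil i/2\rceil}\xi_i$. Suppose that $F(\bm\sigma,\x)\geq0$ is unchanged when any $(\sigma_i,x_i)$ is exchanged with $(\sigma_{i'},x_{i'})$. Then reversing the signs of two partners has the same effect as exchanging their positions, and the latter preserves $d\x$. Therefore
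\begin{equation}\label{eq:sym}
 \int_{D^N}F(\bm\xi,\x)\,d\x=\int_{D^N}\tE F(\bm\sigma,\x)\,d\x .
\end{equation}

\begin{lemma}\label{lem:chaos}
Let $(a_{ij})_{i<j}$ be real numbers with $a_{ij}=0$ when $j=i'$. Set $|a|^2=\sum_{i<j}a_{ij}^2$ and $S=\sum_{i<j}\sigma_i\sigma_ja_{ij}$. If $|a|\leq1/6$, then $\tE e^S\leq2$. For any $a$ and any $p\geq1$, $\tE|S|^p\leq C_p|a|^p$.
\end{lemma}

\begin{proof}
Let $|a|\leq1/6$. We have $S=\sum_{k<l}\epsilon_k\epsilon_lJ_{kl}$, where $J_{kl}=J_{lk}$ is a signed sum of the four entries of $a$ linking the $k$-th and $l$-th pairs. Hence $v:=\sum_{k<l}J_{kl}^2\leq4|a|^2\leq1/9$.

For $U\subset\{1,\dots,N/2\}$ and $l\notin U$, let $Y_l=\sum_{k\in U}\epsilon_kJ_{kl}$. Any two indices are separated by half of the sets $U$, so $S$ is the average over $U$ of $2\sum_{l\notin U}\epsilon_lY_l$. By Jensen's inequality and $\cosh t\leq e^{t^2/2}$,
\begin{equation*}
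 \tE e^S\leq\max_U\tE\prod_{l\notin U}\cosh(2Y_l)\leq\max_U\tE\exp\Big(2\sum_{l\notin U}Y_l^2\Big).
\end{equation*}
Khintchine's inequality bounds the even moments of $Y_l$ by the Gaussian ones, so $\tE Y_l^{2m}\leq m!\,(2\tE Y_l^2)^m$. Since $\sum_{l\notin U}\tE Y_l^2\leq v$, the triangle inequality in $L^m$ gives $\tE(\sum_{l\notin U}Y_l^2)^m\leq m!\,(2v)^m$. Thus $\tE e^S\leq\sum_{m\geq0}(4v)^m\leq2$.

For the moment bound, apply this to $\pm a/(6|a|)$ and use $|t|^p\leq C_p\cosh t$.
\end{proof}

\begin{corollary}\label{cor:moments}
For $2\leq p<\infty$, $f\in L^p_\sym$ and $\alpha>1$,
\begin{equation*}
 \norm{B^N(f)}_{L^p(D^N)}\leq C_p\norm f_{L^p(D^2)},\qquad\int_{D^N}\norm{\omega^N}_{H^{-\alpha}}^pd\x\leq C_{p,\alpha}.
\end{equation*}
\end{corollary}

\begin{proof}
The $N$ terms of $B^N(f)$ with $j=i'$ contribute at most $\norm f_{L^p}$ to the norm. To the sum of the others apply \eqref{eq:sym} and Lemma~\ref{lem:chaos}, with $a_{ij}=\frac2Nf(x_i,x_j)$ for $j\neq i'$. Here $|a|^2$ is at most twice the average of $f(x_i,x_j)^2$ over $i<j$, so $\int|a|^pd\x\leq2^{p/2}\norm f_{L^p}^p$ by Jensen's inequality. This proves the first bound.

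The second follows because $\norm{\omega^N}^2_{H^{-\alpha}}=B^N(\Gamma)+\frac1N\sum_i\Gamma(x_i,x_i)$, where the kernel $\Gamma(x,y)=\brak{\delta_x,\delta_y}_{H^{-\alpha}}$ is bounded.
\end{proof}

\subsection{Smearing and the Partition Function}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
By \eqref{eq:sym}, $Z^N_\beta=\int\tE e^{-\beta H(\bm\sigma,\x)/N}d\x$. Fix a configuration $\x$ of distinct points, put $\eta=(2+6\beta)^{-2}$, and define
\begin{equation}\label{eq:radii}
 \Lambda_i=\frac1{d(x_i)^{1/2}}+\frac1{|x_i-x_{i'}|^{1/2}}+\frac1N\sum_{j\neq i}\frac1{|x_i-x_j|^{1/2}},\qquad r_i=\Big(\frac\eta{\Lambda_i}\Big)^2 .
\end{equation}
The radii do not depend on the signs, and $r_i\leq\frac1{16}\min\{d(x_i),|x_i-x_{i'}|\}$. So the closed disc of centre $x_i$ and radius $r_i$ lies in $D$ and is disjoint from the disc of the partner $x_{i'}$. Other discs may overlap. Let $\tau_i$ be the uniform probability measure on the boundary of the $i$-th disc.

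\smallskip
\emph{Step 1: positivity.} For $i\neq j$ set
\begin{equation*}
 R_{ij}=\frac1{2\pi}\iint\log\frac{|x-y|}{|x_i-x_j|}\,d\tau_i(x)\,d\tau_j(y).
\end{equation*}
Recall Newton's formula $\int\log|x-y|\,d\tau_i(x)=\log\max\{r_i,|x_i-y|\}$. Together with the mean value property of $g$, it gives
\begin{equation*}
 \iint G\,d\tau_i\,d\tau_j=G(x_i,x_j)-R_{ij},\qquad\iint G\,d\tau_i\,d\tau_i=\gamma(x_i)+\frac1\pi\log\frac{\Lambda_i}\eta .
\end{equation*}
Hence \eqref{eq:positive}, applied to $\tau=\sum_i\sigma_i\tau_i$, reads
\begin{equation}\label{eq:onsager}
 -H(\bm\sigma,\x)\leq-\sum_{i<j}\sigma_i\sigma_jR_{ij}+\frac1{2\pi}\sum_i\log\frac{\Lambda_i}\eta .
\end{equation}

\emph{Step 2: averaging over signs.} Newton's formula, used twice, shows that $R_{ij}\geq0$, with equality when the two discs are disjoint. In particular $R_{ii'}=0$. By the triangle inequality and $\log(1+t)\leq4t^{1/4}$,
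\begin{equation*}
 R_{ij}\leq\frac1{2\pi}\log\Big(1+\frac{r_i+r_j}{|x_i-x_j|}\Big)\leq\Big(\frac{r_i+r_j}{|x_i-x_j|}\Big)^{1/4}.
\end{equation*}
The choice of the radii now yields
\begin{equation*}
 \sum_{i<j}R_{ij}^2\leq\sum_ir_i^{1/2}\sum_{j\neq i}\frac1{|x_i-x_j|^{1/2}}\leq N\sum_ir_i^{1/2}\Lambda_i=N^2\eta .
\end{equation*}
Thus $a_{ij}=-\beta R_{ij}/N$ satisfies $|a|\leq\beta\sqrt\eta\leq1/6$, whatever the configuration. By \eqref{eq:onsager} and Lemma~\ref{lem:chaos},
\begin{equation}\label{eq:frozen}
 \tE e^{-\beta H(\bm\sigma,\x)/N}\leq2\,(2+6\beta)^{\beta/\pi}\Big(\prod_i\Lambda_i^{1/2}\Big)^{\beta/(\pi N)}.
\end{equation}

\emph{Step 3: integrating over positions.} Let $c_{ij}=\frac1N+\mathbf 1_{j=i'}$, so that $\sum_{j\neq i}c_{ij}\leq2$. Then $\Lambda_i\leq\Lambda_i^-\Lambda_i^+$, where
\begin{equation*}
 \Lambda_i^\pm=1+\frac1{d(x_i)^{1/2}}+\sum_{j:\,\pm(j-i)>0}\frac{c_{ij}}{|x_i-x_j|^{1/2}} .
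\end{equation*}
For any positions of the other vortices,
\begin{equation*}
 \int_D\Lambda_i^\pm\,dx_i\leq A:=1+\int_D\frac{dx}{d(x)^{1/2}}+2\sup_{y\in D}\int_D\frac{dx}{|x-y|^{1/2}}<\infty .
\end{equation*}
Since $\Lambda_i^-$ depends only on $x_1,\dots,x_i$, integrating in the order $x_N,\dots,x_1$ gives $\int\prod_i\Lambda_i^-d\x\leq A^N$. The opposite order gives $\int\prod_i\Lambda_i^+d\x\leq A^N$. By the Cauchy--Schwarz inequality, $\int\prod_i\Lambda_i^{1/2}d\x\leq A^N$. As $\beta/(\pi N)\leq1$, the theorem follows by integrating \eqref{eq:frozen} and applying Jensen's inequality.
\end{proof}

\begin{remark}
We will not need moment bounds under $\nu^N_\beta$, but they follow at once. The mean of $H/N$ under $d\x$ is $\frac12(\int\gamma-\iint G)$, so $Z^N_\beta$ is bounded from below by Jensen's inequality. For $N\geq2\beta/\pi$ the density of $\nu^N_\beta$ is then bounded in $L^2(D^N)$, its norm being $(Z^N_{2\beta})^{1/2}/Z^N_\beta$. By Cauchy--Schwarz and Corollary~\ref{cor:moments}, all moments of $\norm{\omega^N}_{H^{-\alpha}}$, $\alpha>1$, are bounded under $\nu^N_\beta$; this transfer is the one used for \cite[Theorem 2.4]{GLR}. In the same way, for bounded symmetric $f$ with $\int f(x,x)dx=0$,
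\begin{equation*}
 \int\Big(\frac1N\sum_{i,j}\xi_i\xi_jf(x_i,x_j)\Big)^2d\nu^N_\beta\leq C_\beta\Big(\norm f_{L^4}^2+\frac1N\sup_x|f(x,x)|^2\Big),
\end{equation*}
which implies the estimate of \cite[Theorem 2.5]{GLR}.
\end{remark}

\section{The Limit of Point Vortex Flows}

We now prove Theorem~\ref{thm:limit}. Let $P^N_\beta$ be the law on $\XX$ of $(\omega^N_t)_{t\in[0,T]}$ when the initial configuration has law $\nu^N_\beta$. For $\beta=0$, Proposition~\ref{prop:flow} says that the positions are independent and uniform at each fixed time.

\subsection{Compactness}

\begin{proposition}\label{prop:tight}
The laws $P^N_0$ are tight on $\XX$.
\end{proposition}

\begin{proof}
By \eqref{eq:weakN}, \eqref{eq:kernels}, \eqref{eq:lln} and Corollary~\ref{cor:moments},
\begin{equation*}
 \EE\brak{\omega^N_t-\omega^N_s,\phi}^2\leq C|t-s|^2\norm\phi_{C^2}^2\leq C|t-s|^2\norm\phi_{H^4_0}^2,\qquad\phi\in\D.
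\end{equation*}
Sum over an orthonormal basis of $H^6_0$ contained in $\D$. Since $H^6_0\hookrightarrow H^4_0$ is Hilbert--Schmidt, we get $\EE\norm{\omega^N_t-\omega^N_s}_{H^{-6}}^2\leq C|t-s|^2$.

Take $\alpha,\alpha',\theta$ as in \eqref{eq:interp}, and $p=3/(2\theta)$. By H\"older's inequality and Corollary~\ref{cor:moments},
\begin{align*}
 \EE\norm{\omega^N_t-\omega^N_s}_{H^{-\alpha'}}^p
 &\leq C\Big(\EE\norm{\omega^N_t-\omega^N_s}_{H^{-\alpha}}^{4p(1-\theta)}\Big)^{1/4}\Big(\EE\norm{\omega^N_t-\omega^N_s}_{H^{-6}}^2\Big)^{3/4}\\
 &\leq C|t-s|^{3/2}.
\end{align*}
Also $\EE\norm{\omega^N_0}^p_{H^{-\alpha'}}\leq C$. Kolmogorov's criterion then bounds, uniformly in $N$, the expected norm of $\omega^N$ in $C^{1/(4p)}([0,T];H^{-\alpha'})$. By the Arzel\`a--Ascoli theorem the laws are tight on $C([0,T];H^{-\alpha''})$ for all $\alpha''>\alpha'$, hence for all $\alpha''>1$.

Given $\varepsilon>0$, choose for each $m\geq1$ a compact subset of $C([0,T];H^{-1-1/m})$ having probability at least $1-2^{-m}\varepsilon$ for all $N$. The intersection of these sets is compact in $\XX$ and has probability at least $1-\varepsilon$.
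\end{proof}

\subsection{Convergence of Interaction Functionals}
One lemma handles both the nonlinear term and the energy.

\begin{lemma}\label{lem:quadratic}
Let $\x^N$, for $N$ in some subsequence, be uniformly distributed configurations on a common probability space. Suppose that their fields $\omega^N$ converge almost surely to $\omega$ in $H^{-1-}$. Then $\omega$ has law $\mu_0$, and $B^N(f)\to B_\omega(f)$ in $L^1$ for every $f\in L^2_\sym$.
\end{lemma}

\begin{proof}
For $\phi\in\D$ we have $\brak{\omega^N,\phi}=N^{-1/2}\sum_{k\leq N/2}(\phi(x_{2k-1})-\phi(x_{2k}))$. By the classical central limit theorem, $\brak{\omega,\phi}$ is a centred Gaussian of variance $\norm{M\phi}_{L^2}^2$. So $\omega$ has law $\mu_0$. By \eqref{eq:lln} and \eqref{eq:B},
\begin{equation*}
 B^N(\phi\otimes\phi)=\brak{\omega^N,\phi}^2-L^N(\phi^2)\longrightarrow B_\omega(\phi\otimes\phi)
\end{equation*}
in probability. The sequence is bounded in $L^2$ by Corollary~\ref{cor:moments}, so it also converges in $L^1$. By the same Corollary, the linear maps $f\mapsto B^N(f)-B_\omega(f)$ are bounded from $L^2_\sym$ to $L^1$, uniformly in $N$. They tend to zero on a dense subspace, hence everywhere.
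\end{proof}

\subsection{Passage to the Limit and Change of Measure}
We use Skorokhod's representation theorem in the following form. \emph{If $P^{N_k}_\beta\rightharpoonup P$ on $\XX$, some probability space carries a process $\omega$ of law $P$ and initial configurations of laws $\nu^{N_k}_\beta$ whose fluctuation fields converge to $\omega$ almost surely in $\XX$.} Indeed, the usual theorem provides the fields $\omega^{N_k}\to\omega$. The field is a Borel function of the initial configuration, so it suffices to enlarge the space and sample each configuration from its regular conditional law given the field.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Proposition~\ref{prop:tight}, $P^{N_k}_0\rightharpoonup P_0$ for some subsequence $N_k$ and some law $P_0$ on $\XX$. From now on $N$ runs along this subsequence.

\smallskip
\emph{Step 1: the limit at $\beta=0$.} Take a Skorokhod representation of this convergence, with expectation $\EE$. By Lemma~\ref{lem:quadratic}, for each $t$ the law of $\omega_t$ is $\mu_0$, and
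\begin{equation*}
 \EE\big|B^N_t(f)-B_{\omega_t}(f)\big|\to0,\qquad f\in L^2_\sym .
\end{equation*}
These expectations are bounded uniformly in $t$ and $N$, so their integrals over $[0,T]$ tend to zero as well. Take $f=f_\phi$ and let $N\to\infty$ in \eqref{eq:weakN}. The term $L^N(b_\phi)$ disappears by \eqref{eq:lln} and \eqref{eq:kernels}, and we find that $P_0$-almost surely
\begin{equation}\label{eq:weakB}
 \brak{\omega_t-\omega_0,\phi}=\int_0^tB_{\omega_s}(f_\phi)\,ds .
\end{equation}
This holds first for each $t$, and then for all $t$ at once because both sides are continuous.

Next take $f=G$. Using \eqref{eq:lln} again,
\begin{equation}\label{eq:energy}
 \tfrac1NH(\bm\xi,\x^N(t))=\tfrac12B^N_t(G)+\tfrac12L^N_t(\gamma)\longrightarrow\E(\omega_t)\quad\text{in }L^1 .
\end{equation}
The left-hand side does not depend on $t$. Hence, for each $t$,
\begin{equation}\label{eq:conserved}
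 \E(\omega_t)=\E(\omega_0)\qquad P_0\text{-almost surely}.
\end{equation}

\emph{Step 2: change of measure.} Fix $\beta\geq0$. By \eqref{eq:energy}, $e^{-\beta H/N}\to e^{-\beta\E(\omega_0)}$ in probability. The second moment of $e^{-\beta H/N}$ is $Z^N_{2\beta}$, which is bounded for large $N$ by Theorem~\ref{thm:Z}. So the convergence holds in $L^1$. It follows that $Z^N_\beta\to Z_\beta>0$ and that, for every bounded continuous $F:\XX\to\R$,
\begin{equation*}
 \int F\,dP^N_\beta=\frac{\EE\big[F(\omega^N)e^{-\beta H/N}\big]}{Z^N_\beta}\longrightarrow\frac{\EE\big[F(\omega)e^{-\beta\E(\omega_0)}\big]}{Z_\beta}.
\end{equation*}
In other words $P^N_\beta\rightharpoonup P_\beta$, where $dP_\beta=Z_\beta^{-1}e^{-\beta\E(\omega_0)}dP_0$. A Skorokhod representation of this convergence provides a process $\omega$ of law $P_\beta$ and the configurations required in item (2).

\smallskip
\emph{Step 3: the limit is a solution.} The process is jointly measurable, since its trajectories are continuous. By \eqref{eq:conserved} the density of $P_\beta$ also equals $Z_\beta^{-1}e^{-\beta\E(\omega_t)}$, so Lemma~\ref{lem:gauss} shows that $\omega_t$ has law $\mu_\beta$ for every $t$. Since $P_\beta\ll P_0$, equation \eqref{eq:weakB} holds $P_\beta$-almost surely for all $t$. By \eqref{eq:B} and Lemma~\ref{lem:gauss}, in terms of the stochastic integrals of $\mu_\beta$ it reads
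\begin{equation*}
 I^1_{\omega_t}(\phi)-I^1_{\omega_0}(\phi)=\int_0^tI^2_{\omega_s}(f_\phi)\,ds+t\brak{q_\beta,f_\phi}.
\end{equation*}
All the stochastic integrals have mean zero, so taking expectations gives $\brak{q_\beta,f_\phi}=0$. This proves \eqref{eq:weak}, and hence item (1), under both readings of Remark~\ref{rmk:conventions}.
\end{proof}

\end{document}
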